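\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Adiabats of the van der Waals fluid through the phase transition:\\ a sharp convexity theorem and its Carnot engine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The adiabatic law $(P+n^2a/V^2)(V-nb)^{\Gamma}=\mbox{constant}$ describes a van der Waals gas only while it stays in one phase and has a constant heat capacity. In this article we determine the shape of the complete equilibrium adiabats, for every heat capacity that is a positive concave function of temperature. We prove that an adiabat meets the coexistence curve at most three times, and that it is strictly convex inside the two-phase region. We then show that all adiabats are convex if and only if the entropy of the saturated vapor never increases with temperature. For constant heat capacity the condition is $C_V/R\le c_*$, where $4.95<c_*<4.96$. It is also the exact condition for the absence of expansion shocks. The proofs rest on differential inequalities for the middle root of the van der Waals cubic. As an application we find the greatest efficiency of a Carnot engine that expands saturated vapor without condensing it.
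\end{abstract}

\section{Introduction}

A reversible process without heat exchange keeps the entropy fixed, and its path in the pressure--volume plane is called an adiabat. For an ideal gas with constant heat capacity every adiabat is a smooth convex curve. A real fluid may boil or condense along the way. Its adiabats then have corners, and they can lose convexity. These features decide whether droplets form in an engine and which shock waves the fluid can carry.

\subsection{Carnot cycle}

A Carnot cycle consists of two isotherms, at temperatures $T_H>T_L$, joined by two adiabats. Its efficiency is $1-T_L/T_H$ for any working substance. Explicit checks are known for the van der Waals gas \cite{AM} and for general equations of state \cite{TS}. Kumar, Babu and Ponmurugan \cite{KBP} gave such a check using the adiabatic law
\begin{equation}
\Big(P+\frac{n^2a}{V^2}\Big)(V-nb)^{\Gamma}=\mbox{constant},\qquad \Gamma=1+\frac{R}{C_V},
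\label{old}
\end{equation}
which is equivalent to the classical relation $T(V-nb)^{R/C_V}=\mbox{constant}$ \cite{Fermi}. Equation (\ref{old}) assumes a constant $C_V$ and a homogeneous fluid. As we shall see, the second assumption fails on every equilibrium adiabat that is followed far enough.

\subsection{Van der Waals fluid}

We measure molar volume in units of $b$, temperature in units of $a/(Rb)$, pressure in units of $a/b^2$, molar energy in units of $a/b$ and molar entropy in units of $R$. With $c(T)=C_V/R$, the homogeneous fluid has
\begin{equation}
p=\frac{T}{v-1}-\frac1{v^2},\qquad s=\phi(T)+\ln(v-1),\qquad E=E_0(T)-\frac1v,
\label{eos}
\end{equation}
where $\phi'=c/T$ and $E_0'=c$. Throughout, $c$ is positive, concave and continuously differentiable on $(0,\infty)$. Constant heat capacities are included. The assumption implies
\begin{equation}
0\le Tc'(T)\le c(T).
\label{cc}
\end{equation}

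Below $T_c=8/27$ we use Maxwell's equal-area rule. Let $p_\sigma(T)$ be the saturation pressure. The homogeneous isotherm takes this value at three densities $1/v$, denoted by $w<m<u$. Here $w$ belongs to the vapor, $u$ belongs to the liquid, and $m$ is the middle root. The two saturated branches and the critical point form the \emph{binodal}. We write $s_g(T)$ and $s_l(T)$ for the saturated vapor and liquid entropies. The fluid is called \emph{wet} if $s_g'\le0$ on $(0,T_c)$, and \emph{dry} otherwise.

There has been much work on this model. Lekner \cite{Lekner} parametrized the binodal, Johnston \cite{Johnston} derived many properties from that solution, and Liu \cite{Liu} stressed the usefulness of the middle root. Formulas for the slope and curvature of the entropy boundary were given in \cite{Garrido}. Re-entrant adiabats and the change from wet to dry behavior were computed in \cite{Imre,Gron}. Closest to our subject, Yuen and Barnard \cite{YB} computed the rarefaction waves of the van der Waals fluid for an arbitrary number of degrees of freedom.

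The role of convexity in shock theory goes back to Bethe \cite{Bethe}. Corners at phase boundaries, and the expansion shocks they allow in dry fluids, are treated in \cite{TCK,MP}. The homogeneous van der Waals vapor loses convexity at $C_V/R\approx16.66$ \cite{TL,CG}. Recent studies of van der Waals gas dynamics, such as \cite{Elling,Lai}, work with the homogeneous equation. Convexity in the two-phase region is not a consequence of thermodynamic stability: it fails near the critical point of fluids with Ising exponents \cite{NGC}.

To our knowledge, the global shape of the equilibrium adiabats has so far been found only numerically, for chosen heat capacities. We prove the following classification, which covers the whole temperature range and every $c(T)$ in our class.

\begin{theorem}
Let $h(T)=1/(m-w)$, a function that does not depend on $c$.
\begin{enumerate}
\item[(a)] The function $h$ is strictly convex on $(0,T_c)$ and tends to $+\infty$ at both ends. Its minimum $c_*$ satisfies $4.95<c_*<4.96$. The fluid is wet if and only if $c\le h$ on $(0,T_c)$.
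\item[(b)] In a wet fluid every adiabat meets the binodal exactly once. In a dry fluid there are entropies $s_1<s_2$ such that the adiabat of entropy $s$ meets it three times if $s_1<s<s_2$, twice if $s=s_1$ or $s=s_2$, and once otherwise.
\item[(c)] In the two-phase region, $(\partial^2p/\partial v^2)_s>0$.
\item[(d)] All adiabats are convex if and only if the fluid is wet, and they are then strictly convex. For constant $c$ this happens exactly when $c\le c_*$.
\item[(e)] Let $c$ be constant, let $\lambda_B$ be the unique root greater than $2$ of $3\ln\lambda=\lambda+1-2/\lambda$, and put
\[
M=\frac{\lambda_B^2}{2(\lambda_B-1)},\qquad c_B=\frac{2}{\sqrt{1+4M}-3}\approx16.66 .
\]
If $c_*<c\le c_B$, the non-convex adiabats are exactly those with $s_1<s<s_2$, and each fails to be convex only at one corner. Smooth strictly concave arcs occur if and only if $c>c_B$.
\item[(f)] An expansion shock that satisfies the Rankine--Hugoniot conditions and does not lower the entropy exists if and only if the fluid is dry.
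\end{enumerate}
\end{theorem}

The main new points are the convexity of $h$, part (c), and the resulting equivalences (d) and (f). The failure of convexity in dry fluids is the known mechanism of \cite{TCK,MP}. In (e) the decimal value of $c_B$ is known, and we supply an exact equation and a proof.

\section{Van der Waals equation for an adiabatic process}

A prime denotes $d/dT$, and $D=T\,d/dT$. We use the following standard facts \cite{Lekner,Johnston}. The densities $u,w$ are smooth on $(0,T_c)$ and tend to $1/3$ at $T_c$. They are parametrized by $\lambda=e^{s_g-s_l}>1$ through
\begin{equation}
\frac{w}{1-w}=\frac{(\lambda+1)\ln\lambda-2(\lambda-1)}{\lambda^2-1-2\lambda\ln\lambda},\qquad
\frac{u}{1-u}=\frac{\lambda w}{1-w}.
\label{lek}
\end{equation}
Both $u+w$ and $t=1-T/T_c$ are even analytic functions of $\ln\lambda$ near zero, and $t\sim(\ln\lambda)^2/36$. Thus $m=1-u-w$ is analytic at $T_c$. Its expansion is \cite{Johnston}, \cite[Eq.~(17)]{Liu}
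\begin{equation}
m=\frac13-\frac4{15}t-\frac{256}{2625}t^2+O(t^3).
\label{ser}
\end{equation}

\subsection{Differential equations for the coexisting phases}

Put
\[
A=m-w>0,\qquad B=u-m>0,\qquad j=uw,\qquad q=Dm .
\]
The three densities are the roots of $F(\rho)=\rho^3-\rho^2+(T+p_\sigma)\rho-p_\sigma$. Its coefficients and its value at $\rho=1$ give
\begin{equation}
u+m+w=1,\qquad p_\sigma=mj,\qquad T=(1-u)(1-m)(1-w)=(1-m)(m+j).
\label{vieta}
\end{equation}
Let $\Delta$ denote vapor minus liquid. Since $\Delta E/\Delta v=uw$, the Clapeyron equation reads
\begin{equation}
Dp_\sigma=\frac{T\Delta s}{\Delta v}=p_\sigma+j=j(1+m).
\label{clap}
\end{equation}
Differentiating $F=0$ along any root $\rho$ gives $F_\rho\,D\rho=(1-\rho)j(1+m)-\rho T$. At the roots $w,u,m$, the derivative $F_\rho$ equals $(u-w)A$, $(u-w)B$ and $-AB$, respectively. Substituting (\ref{vieta}), we obtain
\begin{equation}
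Dw=\frac{w(1-w)}{A},\qquad Du=-\frac{u(1-u)}{B},\qquad ABq=(1-m)(m^2-j).
\label{ode}
\end{equation}
In particular $w$ increases and $u$ decreases with $T$. By (\ref{eos}), the heat capacities along the two saturated branches are
\begin{equation}
Ds_g=c-\frac1A=c-h,\qquad Ds_l=c+\frac1B .
\label{sat}
\end{equation}

We next derive a closed equation for $m$. Set $\delta=1-3m$ and $\nu=1-m-q$. Since $AB=m-2m^2-j$, the last equation of (\ref{ode}) becomes
\begin{equation}
AB\,\nu=m(1-m)\delta .
\label{AB}
\end{equation}
Where $\nu\ne0$, it follows from (\ref{vieta}) that $T=m(1-m)^2(2-\delta/\nu)$. Take the logarithmic derivative and use $2\nu-\delta=1+m-2q$. This gives
\[
\frac{3q}{\nu}-\frac{\delta(q+Dq)}{\nu^2}=\frac{1+m-2q}{\nu}\Big(1-\frac{q\delta}{m(1-m)}\Big).
\]
Hence, where also $\delta\ne0$,
\begin{equation}
q+Dq=\nu X,\qquad X=\frac{5q-1-m}{\delta}+\frac{q(1+m-2q)}{m(1-m)} .
\label{master}
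\end{equation}

\subsection{Bounds for the middle root}

Write $\theta=q/m$. The following lemma contains the estimates needed in the rest of the paper.

\begin{lemma}\label{L1}
For $0<T<T_c$ we have
\[
0<m<\frac13,\qquad 0<q<\frac4{15},\qquad \frac45<\theta<\frac43,\qquad
-(1-m)\le Dq\le q+\frac23q\theta .
\]
\end{lemma}

\begin{proof}
\emph{Bounds on $q$.} By (\ref{ser}),
\[
q=\tfrac4{15}-\tfrac{188}{2625}t+O(t^2),\qquad \tfrac45m=\tfrac4{15}-\tfrac{16}{75}t+O(t^2).
\]
So $\frac45m<q<\frac4{15}$ just below $T_c$. Suppose that this fails somewhere, and let $\bar T<T_c$ be the largest temperature at which it fails. On $[\bar T,T_c)$ we have $q>0$. Hence $m<1/3$ and $\nu>2/5$ there, and (\ref{master}) applies.

If $q=\frac45m$ at $\bar T$, then
\[
X=-1+\frac45\cdot\frac{1-3m/5}{1-m}\le-1+\frac{24}{25}<0 .
\]
Thus $D(q-\frac45m)<0$ at $\bar T$. This contradicts $q>\frac45m$ above $\bar T$.

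If $q=\frac4{15}$ at $\bar T$, the first term of $X$ equals $1/3$, and
\[
\nu X>q\cdot\frac{\nu}{1-m}\cdot\frac{7/15+m}{m}\ge q\cdot\frac35\cdot\frac{12}5>q .
\]
Thus $Dq>0$ at $\bar T$. This contradicts $q<\frac4{15}$ above $\bar T$.

Therefore $\frac45m<q<\frac4{15}$ and $m<1/3$ everywhere. Also, $j>0$ gives $AB<m(1-2m)$, so (\ref{AB}) yields $q<m(1-m)/(1-2m)$. Define
\[
q_+(m)=\frac{m(1-m)}{1-2m}\quad(0<m\le\tfrac15),\qquad q_+(m)=\frac4{15}\quad(\tfrac15\le m<\tfrac13).
\]
We have shown that $\frac45m<q<q_+(m)$, and clearly $q_+(m)\le\frac43m$.

\emph{Bounds on $Dq$.} Regard $m,q$ as independent variables in the region $\frac45m\le q\le q_+(m)$. There
\begin{equation}
-1\le\frac{5q-1-m}{\delta}\le\frac13,\qquad 0<\frac{1+m-2q}{1-m}\le\frac65,\qquad \nu\ge\frac{11}{15}-m .
\label{reg}
\end{equation}
So $X\ge-1$, and (\ref{master}) gives $Dq\ge-\nu-q=-(1-m)$.

The upper bound is equivalent to $\Psi\le2$, where $\Psi=\nu X/q-\frac23\theta$. Differentiation gives
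\[
m\frac{\partial\Psi}{\partial q}=-\frac X\theta+\nu\Big[\frac{1+m}{\theta^2m\delta}-\frac2{1-m}\Big]-\frac23 .
\]
By (\ref{reg}), $X/\theta\le\frac5{12}+\frac65=\frac{97}{60}$. Since $\theta\le\frac43$, $m\delta\le\frac1{12}$ and $2/(1-m)\le2+3m$, the bracket is at least $(19+15m)/4$. Its product with $\nu$ is therefore at least
\[
\frac{(11-15m)(19+15m)}{60}\ge\frac{144}{60}.
\]
Hence $m\,\partial\Psi/\partial q\ge\frac7{60}>0$, and it suffices to check $\Psi\le2$ at $q=q_+(m)$.

For $m\le\frac15$ we have there $\nu=\theta\delta$ and $1+m-2q=\delta/(1-2m)$. Substitution gives
\[
\frac{\nu X}{q}=\frac{2-6m+6m^2}{(1-2m)^2}=2+\frac{2m\theta}{1-2m}\le2+\frac23\theta,
\]
with equality at $m=\frac15$. For $m\ge\frac15$ and $q=\frac4{15}$ we have
\[
mq(\Psi-2)=\frac m3\Big(\frac{11}{15}-m\Big)+q\Big(\frac7{15}+m\Big)\Big(1-\frac q{1-m}\Big)-2mq-\frac23q^2 .
\]
This vanishes at $m=\frac15$, and its derivative in $m$ is at most $\frac19+q-2q<0$. Thus $\Psi\le2$ in this range too.
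\end{proof}

\subsection{Heat capacity of the saturated vapor}

We now prove part (a). Put $\beta=Dw$. Then $DA=q-\beta$, and (\ref{ode}) gives $A\,D\beta=\beta(1-2w-q+\beta)$. Using $1-2w-A=u$, we find
\begin{align*}
A^3T^2h''&=2(DA)^2-A\,D^2A+A\,DA\\
&=2q^2-(5q-u)\beta+3\beta^2+A(q-Dq).
\end{align*}
By Lemma \ref{L1} and $A<m$, the last term is at least $-\frac23q^2$. Moreover $u>\frac13>\frac54q$ and $\beta>0$. Hence
\begin{equation}
A^3T^2h''\ge\frac43q^2-\frac{15}4q\beta+3\beta^2>0,
\label{hconv}
\end{equation}
because $(15/4)^2<16$.

As $T\to T_c$ we have $A\to0$, so $h\to\infty$. Integrating $D\ln m>4/5$ gives
\begin{equation}
h>\frac1m\ge3\Big(\frac{T_c}T\Big)^{4/5},
\label{low}
\end{equation}
so $h\to\infty$ also as $T\to0$. The criterion for a wet fluid is immediate from (\ref{sat}).

One evaluation of (\ref{lek}) locates the minimum. For $\lambda=44$, with $\ln44=3.7841896\ldots$, we get to six decimals
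\[
u=0.698346,\qquad w=0.049985,\qquad A=0.201684,\qquad B=0.446676,
\]
at the temperature $T_0=0.214454$. Thus $4.958<h(T_0)<4.959$, and
\[
DA=\frac{u(1-u)}B-\frac{2w(1-w)}A=0.47161\ldots-0.47089\ldots\in(0,\,0.0008).
\]
The graph of $h$ lies above its tangent at $T_0$, whose slope is $-h^2DA/T_0$. Since $h(T_0)^2<24.6$ and $T_c/T_0-1<0.39$,
\[
4.95<4.958-0.0008\times24.6\times0.39<c_*\le h(T_0)<4.96 .
\]
This proves (a). In particular, a fluid with $c=f/2$ and integer $f$ is wet for $f\le9$ and dry for $f\ge10$.

\subsection{The complete adiabat}

In the two-phase region the entropy and energy are linear in $v$:
\begin{equation}
s=s_l+p_\sigma'\Big(v-\frac1u\Big),\qquad E=E_0(T)+m-1+jv .
\label{mix}
\end{equation}
By (\ref{clap}), the adiabat of entropy $s$ is therefore
\begin{equation}
v(T)=\begin{cases}
\dfrac1u+\dfrac{T\,[\,s-\phi(T)-\ln(1/u-1)\,]}{uw(1+m)}, & T<T_c\ \mbox{and}\ s_l(T)<s<s_g(T),\\[3mm]
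1+e^{\,s-\phi(T)}, & \mbox{otherwise}.
\end{cases}
\label{adiabat}
\end{equation}
The pressure is $umw$ in the first case and is given by (\ref{eos}) in the second. The first line is the usual lever rule, made explicit by (\ref{lek}). For constant $c$ the second line is (\ref{old}).

Equation (\ref{clap}) gives $p_\sigma'=p_\sigma(1+m)/(mT)>0$ and $D\ln p_\sigma=1+1/m$. Hence
\begin{equation}
k:=D\ln p_\sigma'=\frac1m-\frac q{m(1+m)}>\frac{11}{15m}+\frac4{15(1+m)}>\frac{12}5 .
\label{k}
\end{equation}
Since $j=Tp_\sigma'-p_\sigma$, we have $j'=kp_\sigma'>0$. The isochoric heat capacity of the mixture is then
\begin{equation}
C=c+m'+j'v>c .
\label{C}
\end{equation}
In both regions $s$, $E$ and $p$ thus increase strictly with $T$ at fixed $v$. At fixed $T$, the quantities $s$ and $E$ increase with $v$, while $p$ is positive and non-increasing.

By (\ref{sat}) and (\ref{low}), $s_l\to-\infty$ and $s_g\to+\infty$ as $T\to0$. Every adiabat therefore lies in the two-phase region at low temperature. There $v\to\infty$, because $p_\sigma'$ stays bounded. As $T\to\infty$ we have $v\to1$. So each adiabat is the graph of a continuous function $p(v)$ on $(1,\infty)$, along which $T$ decreases strictly.

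We can now prove (b). The function $s_l$ increases strictly to the critical entropy. By (a), the function $Ds_g=c-h$ is strictly concave and tends to $-\infty$ at both ends of $(0,T_c)$.

In a wet fluid $c-h$ has at most one zero, so $s_g$ decreases strictly. The entropy is then strictly monotone along the whole binodal, and it takes every real value once.

In a dry fluid $c-h$ has exactly two zeros $T_1<T_2$, and it is positive only between them. Put $s_1=s_g(T_1)$ and $s_2=s_g(T_2)$. The binodal splits into three arcs on which the entropy is strictly monotone:
\begin{enumerate}
\item the liquid branch, the critical point and the vapor branch with $T\ge T_2$, with range $(-\infty,s_2]$;
\item the vapor branch with $T_1\le T\le T_2$, with range $[s_1,s_2]$;
\item the vapor branch with $T\le T_1$, with range $[s_1,\infty)$.
\end{enumerate}
Counting preimages proves (b).

\section{Convexity of the adiabats}

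\subsection{The two-phase region}

Here $T\,ds=C\,dT+Tp_\sigma'\,dv$. Along an adiabat,
\begin{equation}
T\frac{dv}{dT}=-\frac C{p_\sigma'},\qquad \frac{dv}{dp}=-\frac{C}{Tp_\sigma'^{\,2}} .
\label{slope}
\end{equation}
By (\ref{C}) and $j'=kp_\sigma'$, the derivative of $C$ along the adiabat is
\[
T\frac{dC}{dT}=Dc+Dm'+v\,Dj'-kC .
\]
Differentiating (\ref{slope}) once more therefore gives
\begin{equation}
T^2p_\sigma'^{\,3}\,\frac{d^2v}{dp^2}=\big[(1+3k)c-Dc\big]+\big[(1+3k)m'-Dm'\big]+v\big[(1+3k)j'-Dj'\big].
\label{three}
\end{equation}
We show that each bracket is positive. The first is positive by (\ref{cc}). For the second, $m'=q/T>0$, and Lemma \ref{L1} gives
\[
\frac{Dm'}{m'}=\frac{Dq}q-1\le\frac23\theta<1 .
\]
For the third, differentiate (\ref{k}):
\[
Dk=-\frac q{m^2}+\frac{q^2(1+2m)}{m^2(1+m)^2}-\frac{Dq}{m(1+m)} .
\]
The first two terms have a negative sum because $0<q<1$. By Lemma \ref{L1} and (\ref{k}), it follows that $Dk<1/m<\frac{15}{11}k$. Hence
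\[
\frac{Dj'}{j'}=k+\frac{Dk}k<k+\frac{15}{11}<1+3k .
\]
Thus $v(p)$ is decreasing with positive second derivative, and so is its inverse $p(v)$. This proves (c).

The heat capacity enters (\ref{three}) only through the first bracket. By (\ref{k}), part (c) therefore holds at any temperature where $c>0$ and $Tc'\le\frac{41}5c$, whether or not $c$ is concave.

\subsection{The one-phase region}

Along a homogeneous adiabat $dT/dv=-T/(c(v-1))$. Two differentiations of (\ref{eos}) give
\begin{equation}
\frac{d^2p}{dv^2}=\frac{T}{(v-1)^3}(\Lambda-Z),
\label{one}
\end{equation}
where $\rho=1/v$ and
\[
\Lambda=\Big(1+\frac1c\Big)\Big(2+\frac1c\Big)-\frac{Tc'}{c^3}\ge2+\frac3c,\qquad Z=\frac{6\rho(1-\rho)^3}{T}.
\]
The lower bound on $\Lambda$ uses (\ref{cc}).

\begin{lemma}\label{L2}
On the one-phase region together with the binodal, $Z$ has maximum $M$, and $2<M<9/4$. The maximum is attained only at the saturated vapor state with $u=2w$.
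\end{lemma}

\begin{proof}
At fixed density, $Z$ is greatest at the lowest allowed temperature, which lies on the binodal. On the liquid and vapor branches, (\ref{ode}) gives respectively
\[
D\ln Z=\frac{4u-1}B-1=\frac{2u-w}B>0,\qquad D\ln Z=\frac{1-4w}A-1=\frac{u-2w}A .
\]
The ratio $u/w$ decreases strictly from $\infty$ to $1$. So the unique maximum is on the vapor branch at $u=2w$.

At that state $m=1-3w$ and $T=3w(1-w)(1-2w)$, so $Z=2+2w^2/(1-2w)$. Since $w<m$ means $w<1/4$, this value lies between $2$ and $9/4$.

At the same state $\lambda=2(1-w)/(1-2w)>2$, and $Z=\lambda^2/(2(\lambda-1))$. Equation (\ref{clap}) can be written as $T\ln\lambda=(u-w)(1+m)$, and it now becomes $3\ln\lambda=\lambda+1-2/\lambda$. The left side minus the right side has derivative $-(\lambda-1)(\lambda-2)/\lambda^2$. Hence the root greater than $2$ is unique, and $\lambda=\lambda_B$.
\end{proof}

The approximate values are $\lambda_B=2.81696$ and $M=2.1837$. For constant $c$ we have $\Lambda=\Gamma(\Gamma+1)$, and $\Lambda<M$ is equivalent to $c>c_B$. Thus strictly concave one-phase arcs exist exactly when $c>c_B$. For $c\le c_B$, expression (\ref{one}) is positive except possibly at one state.

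Now let the fluid be wet, with $c$ not necessarily constant, and suppose that $Z\ge\Lambda$ at some one-phase state. Then $Z>2$. Since $\rho(1-\rho)^3\le27/256$, this forces $T<81/256<1/3$. Wetness gives $c(T_0)\le h(T_0)<5$, where $T_0>0.21$. By (\ref{cc}),
\[
c(T)\le c(T_0)\max(1,T/T_0)<8 .
\]
Hence $\Lambda>2+3/8>M$, a contradiction. All one-phase arcs of a wet fluid are therefore strictly convex.

\subsection{Corners on the binodal}

The direction of the corners follows from a standard argument \cite{MP}, which we include for completeness. Fix a point with $T<T_c$ on a saturated branch with entropy $s_i(T)$. Let $[\,\cdot\,]$ denote the two-phase limit minus the one-phase limit, and use $(p,s)$ as variables.

The volume is continuous along the branch, and the Maxwell relation gives $v_s=T_p$. Hence
\[
[v_p]\,p_\sigma'+[T_p]\,s_i'=0 .
\]
In the mixture $T_p=1/p_\sigma'$. On the one-phase side $1=T_p\,p_\sigma'+(T/c_p)s_i'$, where the isobaric heat capacity $c_p$ is finite and positive. It follows that
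\begin{equation}
[v_p]=-\frac{T\,s_i'^{\,2}}{c_p\,p_\sigma'^{\,2}} .
\label{corner}
\end{equation}
So the graph of $p(v)$ is strictly flatter on the two-phase side, unless $s_i'=0$, in which case the slopes agree.

On the liquid branch, and on the vapor branch where $s_g'<0$, the mixture lies on the side of lower $T$ and larger $v$. These corners are convex. Where $s_g'>0$ the sides are reversed, and the corner is concave.

At the critical point $p_\sigma'=1/2$ and $(\partial p/\partial v)_T=0$. The one-phase slope is $-T_c/(4c)$. By (\ref{slope}), the slope on the two-phase side, which is the side of larger $v$, is $-T_c/(4C)$. Since $C\ge c$, convexity is preserved here too.

In a wet fluid an adiabat thus consists of two strictly convex arcs, and its slope does not decrease where they join. It is therefore strictly convex. In a dry fluid the adiabats with $s_1<s<s_2$, and only those, have a concave corner. This corner is their single crossing of the vapor branch between $T_1$ and $T_2$. These facts prove (d), and with Lemma \ref{L2} they prove (e).

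\subsection{Irreversible adiabatic expansion}

An expansion shock takes an equilibrium state $(v_-,s_-)$ to an equilibrium state $(v_+,s_+)$ with $v_+>v_-$. The Rankine--Hugoniot conditions reduce to $p_+<p_-$ and
\[
H:=E_+-E_-+\tfrac12(p_++p_-)(v_+-v_-)=0 .
\]
With the other arguments fixed, $H$ increases strictly with $s_+$ and tends to $+\infty$. At $s_+=s_-$,
\begin{equation}
H=\tfrac12\big(p(v_-)+p(v_+)\big)(v_+-v_-)-\int_{v_-}^{v_+}p(v)\,dv ,
\label{trap}
\end{equation}
where $p(v)$ is the adiabat through the initial state.

In a wet fluid (\ref{trap}) is positive by (d). Hence $H>0$ for all $s_+\ge s_-$, and no expansion shock of any strength is allowed.

In a dry fluid choose a concave corner at $v_0$, where the slope drops by $\kappa>0$, and take $v_\pm=v_0\pm\varepsilon$. Then (\ref{trap}) equals $-\kappa\varepsilon^2/2+o(\varepsilon^2)$, which is negative for small $\varepsilon$. So $H=0$ for some $s_+>s_-$. At that root $E_+<E_-$. The monotonicity noted after (\ref{C}) gives first $T_+<T_-$ and then $p_+<p_-$. This proves (f) and completes the proof of the theorem. Part (f) concerns the jump and entropy conditions, and makes no claim about the stability of the shock.

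\section{Carnot engine efficiency for the van der Waals fluid}

Consider a Carnot cycle between the entropies $s_{\min}<s_{\max}$. Its four corners may lie in any phase, and their volumes are given by (\ref{adiabat}).

\subsection{Work done in the adiabatic processes}

The work done by the fluid is $E_{\rm initial}-E_{\rm final}$, with $E$ taken from (\ref{eos}) or (\ref{mix}). Part (b) tells us when the one-phase law describes the whole stroke.

In a wet fluid the two-phase part of an adiabat is a single temperature interval starting at zero. It is therefore enough that the cold end of the stroke be in one phase.

In a dry fluid with $s_1<s<s_2$, an expansion passes in turn through a single phase, a mixture, a vapor and a mixture. The one-phase law can then fail in the middle of a stroke even though it holds at both ends.

\subsection{Work done in the isothermal processes}

The heat absorbed on the hot isotherm is $Q_H=T_H(s_{\max}-s_{\min})$. The heat rejected on the cold isotherm is $Q_L=T_L(s_{\max}-s_{\min})$. Both include any latent heat. On each isotherm, the work done by the fluid is the net heat received minus the increase of $E$.

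\subsection{Efficiency of the engine}

The energy changes cancel around the cycle, so $\eta=1-T_L/T_H$, as Carnot's theorem requires. The working substance does, however, restrict the temperatures that can be used if condensation must be avoided.

\begin{corollary}
Consider Carnot cycles whose adiabatic expansion starts from saturated vapor at $T_H<T_c$ and never enters the two-phase region. Such cycles exist if and only if the fluid is dry. Their greatest efficiency is
\[
\eta_{\max}=1-\frac{T_3}{T_2}.
\]
Here $T_1<T_2$ are the two roots of $c(T)=h(T)$, and $T_3$ is the unique root in $(0,T_1)$ of $s_g(T_3)=s_g(T_2)$.
\end{corollary}

\begin{proof}
The expansion has entropy $s_g(T_H)$, which exceeds $s_l(T)$ for all $T\le T_H$. It avoids the two-phase region exactly when $s_g(T)\le s_g(T_H)$ on $[T_L,T_H]$. This is impossible in a wet fluid, where $s_g$ decreases strictly.

In a dry fluid the condition holds exactly when $T_1<T_H\le T_2$ and $\tau\le T_L<T_H$, where $\tau\in(0,T_1)$ solves $s_g(\tau)=s_g(T_H)$. As $T_H$ increases in this range, $s_g(T_H)$ increases and $\tau$ decreases. The ratio $T_L/T_H$ is therefore least at $T_H=T_2$ and $T_L=T_3$.
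\end{proof}

\section{Conclusion}

We have continued the adiabatic law (\ref{old}) through the liquid--vapor transition and determined the shape of the resulting curves for every positive concave heat capacity. An adiabat meets the binodal at most three times and is always strictly convex in the two-phase region. A single inequality, $c(T)\le1/(m-w)$, decides whether all adiabats are convex, whether expansion shocks are forbidden, and whether saturated vapor must condense when it expands in a Carnot engine. For constant heat capacity the three thresholds coincide at $c_*\in(4.95,4.96)$, well below the value $c_B\approx16.66$ at which the homogeneous vapor loses convexity.

\end{document}
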